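\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sus}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\dn}{{\downarrow}}
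\newcommand{\upa}{{\uparrow}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\hX}{\widehat X}

\begin{document}

\title{Preserving cuts for arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad proved that for well-founded posets $P$ and $Q$, the graphs and ascents of profunctors turn every cut for $\Pro(P,Q)$ into a cut for the Boolean lattice of subsets of $Q\times P$. We characterize, on an arbitrary poset, all notions of graph and ascent with this property. This gives a self-dual extension of his theorem to all posets $P$ and $Q$. For the original graph and ascent we determine exactly which cuts are preserved.

We also answer his question on functoriality. The construction extends to arbitrary isotone maps into $P$ and $Q$ and is natural for exact squares, but no extension is compatible with composition. In commutative algebra we lift the duality from ideals to modules, and extend its finite type version from natural posets to all well-founded posets.
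\end{abstract}
\maketitle

\section*{Introduction}

The aim of this article is to find out what makes graphs and ascents of profunctors preserve cuts, and to free this phenomenon from chain conditions.

A \emph{cut} for a poset is a partition of it into a down-set and an up-set. The profunctors from a poset $P$ to a poset $Q$ are the down-sets of $Q\times P^{\op}$, and they form a lattice $\Pro(P,Q)$. In \cite{Fl} Fl{\o}ystad attaches to a profunctor $f$ two subsets of $Q\times P$, its \emph{ascent} $\La f$ and its \emph{graph} $\Ga f$. For a cut $(\cI,\cF)$ for $\Pro(P,Q)$, let $\cI_\Ga$ consist of the subsets of $Q\times P$ that avoid the graph of some member of $\cI$, and $\cF_\La$ of those that contain the ascent of some member of $\cF$. His main result \cite[Theorem 3.7]{Fl} is that $(\cI_\Ga,\cF_\La)$ is again a cut, provided $P$ and $Q$ are both well-founded.

\begin{example}\label{ex:Z}
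Let $P$ be a point and $Q=\ZZ$. A profunctor is a down-set of $\ZZ$, and its graph is the set of minimal elements of its complement. The empty down-set has empty graph. So $\cI_\Ga$ is the whole Boolean lattice as soon as $\cI\ne\emptyset$, and only the two trivial cuts are preserved.
\end{example}

We therefore let the notions of graph and ascent vary. A \emph{boundary pair} on a poset $X$ assigns to each down-set $I$ any two sets $\La I\sus I$ and $\Ga I\sus X\sm I$. Write $\hX$ for the lattice of down-sets and $2^X$ for the lattice of all subsets. Here is the main result.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} (Preserving all cuts)
{\em For a boundary pair on an arbitrary poset $X$, the following are equivalent.
\begin{itemize}
\item[a.] For every cut $(\cI,\cF)$ for $\hX$, the pair $(\cI_\Ga,\cF_\La)$ is a cut for $2^X$.
\item[b.] There is an isotone map $\phi:2^X\to\hX$ whose fibre over each $I$ is the interval from $\La I$ to $X\sm\Ga I$.
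\item[c.] For all down-sets $I\subsetneq J$, the set $\La J\cap\Ga I$ is a non-empty antichain, $\La J\cap I\sus\La I$, and $\Ga I\sm J\sus\Ga J$.
\end{itemize}}

\medskip
Such pairs exist on every poset. We construct them from an auxiliary order, which we call a \emph{ranking}. Every poset has a ranking, and a well-founded poset is ranked by its own order. Theorem \ref{thm:all} says that for \emph{all} posets $P,Q$ and all rankings of them, the resulting graph and ascent preserve every cut and are interchanged by the duality of profunctors. Fl{\o}ystad's theorem is the case where $P$ and $Q$ are ranked by their own orders.

\medskip
\noindent{\em Example} \ref{ex:Z} {\em continued.} Rank $\ZZ$ outwards from $0$. The down-set $\{m\mid m\le n\}$ then has ascent $\{0,\dots,n\}$ and graph $\{n+1\}$ if $n\ge0$. It has ascent $\{n\}$ and graph $\{n+1,\dots,0\}$ if $n<0$. Moreover $\La\ZZ=\{m\mid m\ge0\}$ and $\Ga\emptyset=\{m\mid m\le0\}$. Now all cuts are preserved.

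\medskip
Some auxiliary choice is unavoidable: the existence of a cut preserving pair on every poset is equivalent to the axiom of choice, Proposition \ref{pro:AC}. If one keeps the original graph and ascent, a cut is preserved if and only if it depends only on the well-founded parts of $P$ and $Q$, Theorem \ref{thm:classical}.

\medskip
\noindent{\em Functoriality.} Let $UP$ be the underlying set of $P$. Fl{\o}ystad's theorem transports cuts along the maps $UP\to P$ and $UQ\to Q$. He asks in \cite[Problem 3.11]{Fl} for a functorial construction that works for general maps. We give a construction, with no auxiliary choices, for arbitrary isotone maps $A\to P$ and $B\to Q$.
\begin{itemize}
\item For $A=UP$ and $B=UQ$ it preserves all cuts if and only if \emph{at least one} of $P$ and $Q$ is well-founded, Theorem \ref{thm:one}.
\item For well-founded $P$ and $Q$ we determine all pairs of maps for which it preserves all cuts, Theorem \ref{thm:maps}.
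\item It is always natural for exact squares, Theorem \ref{thm:natural}.
\item No extension of Fl{\o}ystad's map is compatible with composition, even for finite posets, Proposition \ref{pro:nofunctor}.
\end{itemize}
For general maps into posets that are not well-founded, we reduce preservation of cuts to the equality of two isotone maps, but we give no explicit criterion.

\medskip
\noindent{\em Applications to monomial ideals.} The theorem of \cite{Fl} generalizes the Alexander duality of letterplace and co-letterplace ideals, \cite{EHM}, \cite{FGH}. For finite posets the map $\phi$ lifts it to modules: representations of $\hX$ embed in the category of squarefree modules, preserving duality and all $\Ext$ groups, Theorem \ref{thm:modules}. For chains, a related extension from ideals to modules is given by the shift modules of \cite{Fl-Shift}. In infinitely many variables, Theorem \ref{thm:fintype} extends \cite[Theorem 7.1]{Fl} to all well-founded posets and supplies a converse.

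\medskip
\noindent{\em Related work.} Partitions of a finite Boolean lattice into intervals, built from an ordering of the ground set, go back to Crapo \cite{Cr} for matroid bases and Dawson \cite{Da} for arbitrary set families. Gordon and McMahon \cite{GM} obtain such partitions from computation trees. For finite $X$ with a total ranking, our partition is of Dawson's kind. The two inclusions in condition c are the heredity property from the theory of choice functions. Danilov \cite{Dan} studies it for choice functions on the down-sets of a poset, which he builds from well-ordered sequences. Our existence arguments adapt Part II of the proof of \cite[Theorem 3.7]{Fl}, and they resemble the fixed point approach to stable matchings \cite{Fle}. Rankings are modelled on the factorizations in Reedy categories \cite{RV}. The adjoint maps on cuts induced by a single map of sets are studied in \cite{Fl-Five}.

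\medskip
The article is organized as follows.
\begin{itemize}
\item[\ref{sec:prelim}.] {\sc Preliminaries on posets and profunctors.} We fix notation.
\item[\ref{sec:pairs}.] {\sc Boundary pairs and preserving the cut.} We prove the main theorem and show how to compute $\phi$.
\item[\ref{sec:all}.] {\sc Profunctors between arbitrary posets.} We remove well-foundedness, and classify the cuts preserved by the original pair.
\item[\ref{sec:maps}.] {\sc Maps of posets and functoriality.} We answer Fl{\o}ystad's question.
\item[\ref{sec:finite}.] {\sc Applications to finite posets and squarefree modules.} We pass from ideals to modules.
\item[\ref{sec:fintype}.] {\sc Well-founded posets and finite type cuts.} We compute Alexander duals in infinitely many variables.
\end{itemize}

\section{Preliminaries on posets and profunctors}\label{sec:prelim}

We recall the notions from \cite{Fl} that we need, in the language of down-sets.

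\subsection{Down-sets and cuts}
Let $X$ be a poset. For a subset $R$ we write $R^c$ for its complement, and $\dn R$ and $\upa R$ for the down-set and the up-set it generates. The lattices $\hX\sus 2^X$ are ordered by inclusion. A map is \emph{isotone} if it preserves order. A poset is \emph{well-founded} if each non-empty subset has a minimal element. A product of two well-founded posets is well-founded: minimize first one coordinate and then the other.

\subsection{Profunctors}
In $Q\times P^{\op}$ we have
\[ (q,p)\le(q',p')\quad\text{if and only if}\quad q\le q'\text{ and }p\ge p'. \]
Inequalities between elements of $P$ always refer to $P$ and not to $P^{\op}$. The lattice of down-sets of $Q\times P^{\op}$ is $\Pro(P,Q)$. We regard $UP$ and $UQ$ as discrete posets, so $\Pro(UP,UQ)=2^{Q\times P}$. The \emph{dual} of $f\in\Pro(P,Q)$ is
\[ Df=\{(p,q)\mid (q,p)\notin f\}\in\Pro(Q,P). \]
The map $D$ reverses inclusions, and $DDf=f$.

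From now on the ascent and graph of \cite{Fl} carry a subscript:
\begin{align*}
\La_0f&=\{(q,p)\in f\mid (q,p')\notin f\text{ for all }p'<p\},\\
\Ga_0f&=\{(q,p)\notin f\mid (q',p)\in f\text{ for all }q'<q\}.
\end{align*}
We call $(\La_0,\Ga_0)$ the \emph{classical pair}.

\section{Boundary pairs and preserving the cut}\label{sec:pairs}

We characterize the boundary pairs that preserve all cuts. The poset $X$ is arbitrary, and the axiom of choice is not used in this section.

\subsection{Boundary pairs and their cells}

\begin{definition}
A \emph{boundary pair} on $X$ is a pair of maps $\La,\Ga:\hX\to2^X$ with $\La I\sus I$ and $\Ga I\sus I^c$ for all $I$. The \emph{cell} of $I$ is the interval
\[ \{R\sus X\mid \La I\sus R\sus(\Ga I)^c\}. \]
It contains $I$. For a cut $(\cI,\cF)$ for $\hX$ put
\begin{align*}
\cI_\Ga&=\{R\sus X\mid R\cap\Ga I=\emptyset\text{ for some }I\in\cI\},\\
\cF_\La&=\{R\sus X\mid \La J\sus R\text{ for some }J\in\cF\}.
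\end{align*}
The pair \emph{preserves} the cut if the down-set $\cI_\Ga$ and the up-set $\cF_\La$ are complements in $2^X$. The pair is \emph{hereditary} if for all down-sets $I\sus J$
\[ \La J\cap I\sus\La I,\qquad \Ga I\sm J\sus\Ga J. \]
\end{definition}

The next lemma is the augmentation step of \cite[Theorem 3.7]{Fl}, with a union in place of Zorn's lemma.

\begin{lemma}\label{lem:cover}
Let $(\La,\Ga)$ be hereditary, and suppose that
\begin{equation}\label{eq:step}
\La(K\cup\dn x)\sus K\cup\{x\}\qquad\text{for all }K\in\hX\text{ and }x\in\Ga K.
\end{equation}
Then the cells cover $2^X$. In particular $\cI_\Ga\cup\cF_\La=2^X$ for every cut.
\end{lemma}

\begin{proof}
Given $R\sus X$, let $K$ be the union of all down-sets $I$ with $\La I\sus R$. Each element of $\La K$ lies in such an $I$, and by heredity in $\La I$. So $\La K\sus R$. Suppose $x\in\Ga K\cap R$. Heredity and \eqref{eq:step} give
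\[ \La(K\cup\dn x)\sus\La K\cup\{x\}\sus R. \]
Then $x\in K$, contrary to $x\in\Ga K$. Thus $R$ is in the cell of $K$. It lies in $\cI_\Ga$ if $K\in\cI$, and in $\cF_\La$ if $K\in\cF$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Preserving all cuts]\label{thm:main}
For a boundary pair $(\La,\Ga)$ on a poset $X$, the following are equivalent.
\begin{itemize}
\item[a.] The pair preserves every cut for $\hX$.
\item[b.] There is an isotone map $\phi:2^X\to\hX$ whose fibre over each $I$ is the cell of $I$.
\item[c.] The pair is hereditary, and $\La J\cap\Ga I$ is a non-empty antichain for all down-sets $I\subsetneq J$.
\end{itemize}
In this case $(\cI_\Ga,\cF_\La)=(\phi^{-1}\cI,\phi^{-1}\cF)$ for every cut.
\end{theorem}

Since $\phi(I)=I$ for down-sets $I$, we call $\phi$ the \emph{retraction} of the pair.

\begin{proof}
We show that each condition is equivalent to the conjunction of:
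\begin{itemize}
\item[(S)] For all down-sets $I,J$, if $\La J\cap\Ga I=\emptyset$ then $J\sus I$.
\item[(C)] The cells cover $2^X$.
\end{itemize}

\medskip
\noindent{\bf Part I.} We treat a and b. Assume a, and let $\La J\cap\Ga I=\emptyset$. Let $\cI$ consist of the down-sets contained in $I$. The set $\La J$ is in $\cI_\Ga$, so it is not in $\cF_\La$, and hence $J\in\cI$. This proves (S). Next, given $R$, let $\cI$ be generated by the $J$ with $\La J\sus R$. Then $R\notin\cF_\La$, so $R\in\cI_\Ga$. We get $I\sus J$ with $\La J\sus R\sus(\Ga I)^c$, and $I=J$ by (S). This proves (C).

Assume (S) and (C). Let $R\sus R'$ lie in the cells of $J$ and $I$ respectively. Then $\La J\sus R'$ is disjoint from $\Ga I$, so $J\sus I$. Taking $R=R'$ shows that the cells of distinct down-sets are disjoint. So the cells define a map $\phi$, and it is isotone. This gives b.

Assume b. If $\La J\sus R$ then $J=\phi(\La J)\sus\phi(R)$. Since also $\La\phi(R)\sus R$, we get $\cF_\La=\phi^{-1}\cF$. Likewise, if $R\sus(\Ga I)^c$ then $\phi(R)\sus I$, and we get $\cI_\Ga=\phi^{-1}\cI$. This gives a and the last assertion.

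\medskip
\noindent{\bf Part II.} We show that b implies c. By Part I we may use (S). We claim that
\begin{equation}\label{eq:flip}
x\in\phi(I\cup\{x\})\ \text{ for }x\in\Ga I,\qquad
x\notin\phi(J\sm\{x\})\ \text{ for }x\in\La J.
\end{equation}
In the first case $K=\phi(I\cup\{x\})$ contains $I$. It differs from $I$, since $I\cup\{x\}$ is not in the cell of $I$. By (S) the set $\La K\cap\Ga I$ is non-empty. It lies in $(I\cup\{x\})\sm I$, so $x\in K$. In the second case $K=\phi(J\sm\{x\})$ is strictly contained in $J$. The non-empty set $\La J\cap\Ga K$ lies in $\{x\}$, so $x\notin K$.

Now let $I\subsetneq J$. If $x\in\Ga I\sm J$, then $x\in\phi(J\cup\{x\})$ by \eqref{eq:flip}. So $J\cup\{x\}$ is not in the cell of $J$, which means $x\in\Ga J$. If $x\in\La J\cap I$, then $x\notin\phi(I\sm\{x\})$. So $I\sm\{x\}$ is not in the cell of $I$, which means $x\in\La I$. Thus the pair is hereditary.

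The set $\La J\cap\Ga I$ is non-empty by (S). Suppose it has elements $y<x$. Then $I\cup\{x\}\sus J\sm\{y\}$. By \eqref{eq:flip} the down-set $\phi(J\sm\{y\})$ contains $x$ but not $y$, which is impossible.

\medskip
\noindent{\bf Part III.} We show that c implies (S) and (C). If $J\not\sus I$, there is an element $x\in\La J\cap\Ga(I\cap J)$. It is not in $I$, so $x\in\Ga I$ by heredity. This proves (S).

For (C) it suffices to verify \eqref{eq:step}. Applying c to two down-sets that differ by one element, we see that $\La I$ contains the maximal elements of $I$, and $\Ga I$ contains the minimal elements of $I^c$. Let $x\in\Ga K$ and $J=K\cup\dn x$. Suppose $y\in\La J\sm K$ and $y\ne x$, so that $y<x$. Put $I=J\sm\upa y$. Then $K\sus I\subsetneq J$, and:
\begin{itemize}
\item $x$ is maximal in $J$, so $x\in\La J$,
\item $x\in\Ga K\sm I$, so $x\in\Ga I$,
\item $y$ is minimal in $I^c$, so $y\in\Ga I$.
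\end{itemize}
Both $x$ and $y$ are now in the antichain $\La J\cap\Ga I$, a contradiction.
\end{proof}

\subsection{Computing the retraction}
Every cut preserving pair comes from a transfinite decision procedure, in which the ascent records the positive answers and the graph records the negative ones.

\begin{proposition}\label{pro:search}
Let $(\La,\Ga)$ preserve all cuts, and let $R\sus X$. Start with $I_0=\emptyset$ and $J_0=X$. For ordinals $\tau$ put
\[ E_\tau=\La J_\tau\cap\Ga I_\tau,\qquad
I_{\tau+1}=I_\tau\cup\dn(E_\tau\cap R),\qquad
J_{\tau+1}=J_\tau\sm\upa(E_\tau\sm R). \]
At limit ordinals take the union of the $I$'s and the intersection of the $J$'s. Then eventually $I_\tau=J_\tau=\phi(R)$. If $E$ is the union of the $E_\tau$, then
\[ \La\phi(R)=E\cap R,\qquad \Ga\phi(R)=E\sm R. \]
\end{proposition}

\begin{proof}
Let $K=\phi(R)$. If $I_\tau\sus K\sus J_\tau$, heredity gives
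\[ E_\tau\cap K\sus\La K\sus R,\qquad E_\tau\sm K\sus\Ga K\sus R^c. \]
Hence $E_\tau\cap R=E_\tau\cap K$, and $I_{\tau+1}\sus K\sus J_{\tau+1}$. By induction these inclusions always hold, and $E\sus\La K\cup\Ga K$. As long as $I_\tau\ne J_\tau$, the set $E_\tau$ is non-empty and $J_\tau\sm I_\tau$ shrinks strictly. So both sequences reach $K$.

If $x\notin E$, adding $x$ to $R$ or removing it does not change the sequences. The new set is therefore still in the cell of $K$, and so $x\notin\La K\cup\Ga K$.
\end{proof}

\section{Profunctors between arbitrary posets}\label{sec:all}

We construct cut preserving pairs for all $P$ and $Q$, and show that this requires choices. We then determine what the classical pair does in the absence of well-foundedness.

\subsection{Rankings}

\begin{definition}
A \emph{ranking} of a poset $(X,\le)$ is a well-founded partial order $\preceq$ on the set $X$ such that whenever $x\le y$, there is a $z$ with
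\[ x\le z\le y,\qquad z\preceq x,\qquad z\preceq y. \]
Its boundary pair is given by
\begin{align*}
\La I&=\{x\in I\mid\text{there is no }y\in I\text{ with }y>x\text{ and }y\prec x\},\\
\Ga I&=\{x\notin I\mid\text{there is no }y\notin I\text{ with }y<x\text{ and }y\prec x\}.
\end{align*}
\end{definition}

Any well-ordering of the set $X$ is a ranking: let $z$ be the earlier of $x$ and $y$. If $X$ is well-founded, then $\le$ is a ranking. A ranking of $X$ is also a ranking of $X^{\op}$, and the product of two rankings ranks the product poset. So rankings of $P$ and $Q$ give a ranking of $Q\times P^{\op}$, where
\[ (q',p')\preceq(q,p)\quad\text{if and only if}\quad q'\preceq q\text{ and }p'\preceq p. \]
In Example \ref{ex:Z} we let $m\preceq n$ when $m$ lies weakly between $0$ and $n$.

\begin{theorem}[Preserving the cut, for all posets]\label{thm:all}
The boundary pair of a ranking preserves every cut. In particular, let $P$ and $Q$ be arbitrary posets with any rankings, and let $(\La,\Ga)$ be the pair of the product ranking.
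\begin{itemize}
\item[a.] For each cut $(\cI,\cF)$ for $\Pro(P,Q)$, the pair $(\cI_\Ga,\cF_\La)$ is a cut for $2^{Q\times P}$.
\item[b.] The ascent of $Df$ is the transpose of $\Ga f$, and the graph of $Df$ is the transpose of $\La f$. Hence $\phi(DR)=D\phi(R)$.
\item[c.] If $P$ and $Q$ are well-founded and ranked by their own orders, then $(\La,\Ga)$ is the classical pair.
\end{itemize}
\end{theorem}

\begin{proof}
We check condition c of Theorem \ref{thm:main}. Heredity is immediate from the definition. Let $I\subsetneq J$, and let $x$ be $\preceq$-minimal in $J\sm I$. An element of $J$ above $x$ lies in $J\sm I$, and so does an element of $I^c$ below $x$. No such element is $\prec x$, so $x\in\La J\cap\Ga I$.

Suppose $x<y$ both lie in $\La J\cap\Ga I$, and take $z$ as in the definition of a ranking. Then $z\in J\sm I$. If $z\ne x$, then $z>x$ and $z\prec x$, contrary to $x\in\La J$. If $z=x$, then $z<y$ and $z\prec y$, contrary to $y\in\Ga I$. This proves the first assertion and part a.

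Transposition $Q\times P^{\op}\to P\times Q^{\op}$ reverses $\le$ and preserves $\preceq$, which gives b. For c, let $x=(q,p)$ and $y=(q',p')$. The conditions $y>x$ and $y\prec x$ together say that $q'=q$ and $p'<p$. The conditions $y<x$ and $y\prec x$ say that $p'=p$ and $q'<q$.
\end{proof}

\begin{example}
Not every cut preserving pair comes from a ranking. Let $X$ consist of a chain $u<v$ and an isolated point $w$. Let $\phi(R)$ be $\dn R$ if $w\in R$, and the largest down-set in $R$ otherwise. This is an isotone retraction whose fibres are intervals. Its pair has $u\notin\La X$ and $v\notin\Ga\emptyset$. For a ranking this would require both $v\prec u$ and $u\prec v$.
\end{example}

\subsection{The need for a choice}
Once a ranking is given, the proof above uses no choice. In particular Fl{\o}ystad's theorem, proved in \cite{Fl} by Zorn's lemma, holds in ZF. The statement for all posets does not. We use the result that, in ZF, the axiom of choice is equivalent to the existence of a maximal antichain in every poset \cite[Theorem 9.1]{Je}.

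\begin{proposition}\label{pro:AC}\leavevmode
\begin{itemize}
\item[a.] No boundary pair on $\ZZ$ that preserves all cuts commutes with translations.
\item[b.] In ZF, the axiom of choice is equivalent to the statement that every poset has a boundary pair preserving all cuts.
\end{itemize}
\end{proposition}

\begin{proof}
a. The set $\La\ZZ\cap\Ga\emptyset$ is a non-empty antichain, so it consists of one integer. It is not invariant under translation.

b. With choice every poset has a ranking. Conversely, suppose $X$ has a pair preserving all cuts. For an antichain $M$ put $I=\dn M$ and $J=I\cup(\upa M)^c$. These are down-sets, and $J\sm I$ consists of the elements comparable to no member of $M$. If $M$ is not maximal, then $M\cup(\La J\cap\Ga I)$ is therefore a strictly larger antichain. Iterating from $M=\emptyset$, with unions at limit ordinals, we reach a maximal antichain.
\end{proof}

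\subsection{The cuts preserved by the classical pair}
The \emph{well-founded part} $P_w$ of $P$ is the set of $p$ for which $\dn p$ is well-founded. It is a well-founded down-set. Its complement has no minimal element, for if all $p'<p$ are in $P_w$ then so is $p$. We have the restriction map
\[ \rho:\Pro(P,Q)\to\Pro(P_w,Q_w),\qquad f\mapsto f\cap(Q_w\times P_w). \]

\begin{theorem}\label{thm:classical}
Let $P$ and $Q$ be arbitrary posets. The classical pair preserves a cut $(\cI,\cF)$ if and only if $\cI$ is a union of fibres of $\rho$.
\end{theorem}

\begin{proof}
The classical pair is hereditary. If $x=(q,p)\in\Ga_0f$, the elements of $\dn x\sm f$ have the form $(q,p')$ with $p'\ge p$. Those with $p'>p$ are not in the ascent of $f\cup\dn x$. So \eqref{eq:step} holds, and by Lemma \ref{lem:cover} the cut is preserved if and only if
\begin{equation}\label{eq:meet}
\La_0g\cap\Ga_0f\ne\emptyset\qquad\text{for all }f\in\cI,\ g\in\cF.
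\end{equation}

\noindent{\bf Part I.} Let $\cI$ be a union of fibres, and let $f\in\cI$ and $g\in\cF$. If $\rho g\sus\rho f$, then $g$ has the same restriction as $f\cap g\in\cI$, which is impossible. By Theorem \ref{thm:all} and (S), the sets $\La_0\rho g$ and $\Ga_0\rho f$ meet. Since $P_w$ and $Q_w$ are down-sets, they are contained in $\La_0g$ and $\Ga_0f$ respectively. So \eqref{eq:meet} holds.

\medskip
\noindent{\bf Part II.} Assume \eqref{eq:meet}. For a profunctor $f$ define profunctors
\[ f^\flat=f\cap(Q_w\times P),\qquad f^\sharp=f\cup(Q\times P_w^c). \]
If $(q,p)\in\Ga_0f^\flat$, then $q\in Q_w$, as $Q_w^c$ has no minimal element. It follows that $\Ga_0f^\flat$ is disjoint from $f$, and so from $\La_0f$. By \eqref{eq:meet}, $f^\flat\in\cI$ implies $f\in\cI$. In the same way $\La_0f^\sharp\sus f$ is disjoint from $\Ga_0f$, so $f\in\cI$ implies $f^\sharp\in\cI$. The converse implications hold since $\cI$ is a down-set. Thus $f\in\cI$ if and only if $(f^\flat)^\sharp\in\cI$. But $(f^\flat)^\sharp=\rho f\cup(Q\times P_w^c)$ depends only on $\rho f$.
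\end{proof}

\begin{corollary}
For non-empty $P$ and $Q$, the classical pair preserves all cuts if and only if both are well-founded.
\end{corollary}

\begin{proof}
If both are well-founded, $\rho$ is the identity. Otherwise take $x\notin Q_w\times P_w$. The profunctors $\dn x$ and $\dn x\sm\{x\}$ have the same restriction, and some cut separates them.
\end{proof}

\section{Maps of posets and functoriality}\label{sec:maps}

We transport cuts along arbitrary isotone maps $\alpha:A\to P$ and $\beta:B\to Q$. We examine when the result is a cut, and in which sense the construction is functorial. Write $\pi=\beta\times\alpha:B\times A^{\op}\to Q\times P^{\op}$.

\subsection{The construction}

\begin{definition}
Let $R\in\Pro(A,B)$ and $f\in\Pro(P,Q)$.
\begin{itemize}
\item $R$ \emph{supports} $f$ if for all $b,p$ with $(\beta b,p)\in f$ there is an $a\in A$ with
\[ \alpha a\le p,\qquad(\beta b,\alpha a)\in f,\qquad(b,a)\in R. \]
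\item $R$ \emph{bounds} $f$ if for all $q,a$ with $(q,\alpha a)\notin f$ there is a $b\in B$ with
\[ \beta b\le q,\qquad(\beta b,\alpha a)\notin f,\qquad(b,a)\notin R. \]
\end{itemize}
For a cut $(\cI,\cF)$ for $\Pro(P,Q)$, let $\cI_{\alpha,\beta}$ consist of the $R$ that bound some member of $\cI$, and $\cF_{\alpha,\beta}$ of the $R$ that support some member of $\cF$. We say $(\alpha,\beta)$ \emph{preserves cuts} if $(\cI_{\alpha,\beta},\cF_{\alpha,\beta})$ is always a cut for $\Pro(A,B)$.
\end{definition}

Consider the maps $UP\to P$ and $UQ\to Q$. If $P$ is well-founded, $R$ supports $f$ exactly when $\La_0f\sus R$. If $Q$ is well-founded, $R$ bounds $f$ exactly when $R\cap\Ga_0f=\emptyset$. So the definition extends Fl{\o}ystad's construction.

In general $R$ bounds $f$ if and only if $DR$ supports $Df$, with respect to $(\beta,\alpha)$. Any union of profunctors supported by $R$ is supported by $R$. Hence there is a largest profunctor $\phi^+(R)$ supported by $R$, and dually a smallest profunctor $\phi^-(R)$ bounded by $R$. The maps
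\[ \phi^+,\phi^-:\Pro(A,B)\to\Pro(P,Q) \]
are isotone, and
\begin{equation}\label{eq:pm}
\phi^-_{\beta,\alpha}\circ D=D\circ\phi^+_{\alpha,\beta},\qquad
\cI_{\alpha,\beta}=(\phi^-)^{-1}\cI,\qquad
\cF_{\alpha,\beta}=(\phi^+)^{-1}\cF.
\end{equation}

\begin{lemma}\label{lem:pm}
We always have $\phi^-\le\phi^+$, and so $\cI_{\alpha,\beta}\cup\cF_{\alpha,\beta}=\Pro(A,B)$. The pair $(\alpha,\beta)$ preserves cuts if and only if $\phi^-=\phi^+$. Equivalently, $g\sus f$ whenever some $R$ supports $g$ and bounds $f$.
\end{lemma}

\begin{proof}
We show that $R$ bounds $f=\phi^+(R)$. Suppose the condition fails at $(q,a)$, and put $g=f\cup\dn(q,\alpha a)$, which is larger than $f$. Let $(\beta b,p)\in g\sm f$. Then $\beta b\le q$, $\alpha a\le p$, and $(\beta b,\alpha a)\in g\sm f$. The failure at $(q,a)$ forces $(b,a)\in R$. So $R$ supports $g$, a contradiction.

The rest follows from \eqref{eq:pm}. Note that if $\phi^-(R)\ne\phi^+(R)$ and $\cI$ is generated by $\phi^-(R)$, then $R$ lies in both $\cI_{\alpha,\beta}$ and $\cF_{\alpha,\beta}$.
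\end{proof}

\begin{example}
If $\beta$ is the identity, both $\phi^\pm(R)$ equal
\[ \{(q,p)\mid (q,a)\in R\text{ for some }a\text{ with }\alpha a\le p\}. \]
So $\phi^\pm$ is the left adjoint of restriction along $\alpha$. Dually, if $\alpha$ is the identity, $\phi^\pm$ is the right adjoint of restriction along $\beta$.
\end{example}

\subsection{One well-founded poset suffices}

\begin{theorem}\label{thm:one}
The pair of maps $UP\to P$, $UQ\to Q$ preserves cuts if and only if at least one of $P$ and $Q$ is well-founded.
\end{theorem}

\begin{proof}
{\bf Part I.} By duality we may assume $P$ is well-founded. Suppose $R$ supports $g$ and bounds $f$, and $g\not\sus f$. Take $(q,p)\in g\sm f$ with $p$ minimal. As $R$ bounds $f$, there is $q'\le q$ with $(q',p)$ outside both $f$ and $R$. This element is in $g$, so there is $p'\le p$ with $(q',p')\in g\cap R$. Then $p'<p$ and $(q',p')\in g\sm f$, a contradiction.

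\medskip
\noindent{\bf Part II.} Suppose there are chains $p_0>p_1>\cdots$ and $q_0>q_1>\cdots$. Define $g$, $f$ and $R$ by
\begin{gather*}
g=\dn\{(q_i,p_i)\mid i\ge0\},\qquad f^c=\upa\{(q_{i+1},p_i)\mid i\ge0\},\\
R=\{(q,p_i)\mid i\ge 0,\ q\le q_i,\ q\ne q_{i+1}\}.
\end{gather*}
Then $R\sus g$ and $(q_0,p_0)\in g\sm f$.

Let $(q,p)\le(q_i,p_i)$. If $q\ne q_{i+1}$ then $(q,p_i)\in R$, and otherwise $(q,p_{i+1})\in R$. So $R$ supports $g$.

Let $(q,p)\ge(q_{i+1},p_i)$. If $p\ne p_{i+1}$ then $(q_{i+1},p)$ is outside both $f$ and $R$, and otherwise $(q_{i+2},p)$ is. So $R$ bounds $f$. By Lemma \ref{lem:pm} cuts are not preserved.
\end{proof}

\subsection{Arbitrary maps}
The criterion for general maps is an interchange of quantifiers.

\begin{definition}
Let $V$ and $W$ be posets. An \emph{obstruction} is an $h\in\Pro(V,W)$ such that
\begin{itemize}
\item for each $w\in W$ there is $v\in V$ with $(w,v)\in h$,
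\item for each $v\in V$ there is $w\in W$ with $(w,v)\notin h$.
\end{itemize}
We say $V$ and $W$ \emph{commute} if there is no obstruction.
\end{definition}

Two posets commute if one of them has a greatest element, or if exactly one is empty. For finite posets these are the only cases. Indeed two empty posets do not commute, and distinct maximal elements $v_1,v_2\in V$ and $w_1,w_2\in W$ give the obstruction $\{(w,v_i)\mid i=1,2,\ w\ne w_i\}$.

\begin{theorem}\label{thm:maps}
Let $P$ and $Q$ be well-founded, and let $\alpha:A\to P$ and $\beta:B\to Q$ be any isotone maps. Then $(\alpha,\beta)$ preserves cuts if and only if both of the following hold.
\begin{itemize}
\item[i.] Every non-empty fibre of $\alpha$ commutes with every non-empty fibre of $\beta$.
\item[ii.] For all $p\in P$ and $q\in Q$, the posets $\alpha(A)\cap\dn p$ and $\beta(B)\cap\dn q$ commute.
\end{itemize}
\end{theorem}

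Condition ii is automatic if one of the maps is surjective. If every fibre of $\alpha$ has a greatest element, for instance if $\alpha$ is bijective, then cuts are preserved for every $\beta$.

\begin{proof}
{\bf Part I.} Suppose $R$ supports $g$ and bounds $f$, and $C=g\sm f$ is non-empty. We show that i or ii fails.

Assume first that $C$ meets the image of $\pi$. Take $(q,p)$ in this intersection with $p$ minimal, and with $q$ minimal for this $p$. For $b\in\beta^{-1}(q)$ there is an $a$ with $\alpha a\le p$, $(q,\alpha a)\in g$ and $(b,a)\in R$. Since $(q,\alpha a)\ge(q,p)$, this element is in $C$, and so $\alpha a=p$. For $a\in\alpha^{-1}(p)$ there is a $b$ with $\beta b\le q$, $(\beta b,p)\notin f$ and $(b,a)\notin R$. Since $(\beta b,p)\le(q,p)$, this element is in $C$, and so $\beta b=q$. Thus $R$ restricts to an obstruction for the two fibres.

Assume next that $C$ misses the image of $\pi$. Take $(q,p)\in C$, and put
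\[ V=\alpha(A)\cap\dn p,\qquad W=\beta(B)\cap\dn q. \]
For $w\in W$ we have $(w,p)\in g$, so there is $v\in V$ with $(w,v)\in g$. For $v\in V$ we have $(q,v)\notin f$, so there is $w\in W$ with $(w,v)\notin f$. As $(w,v)\notin C$, also $(w,v)\notin g$. Thus $g$ restricts to an obstruction for $V$ and $W$.

\medskip
\noindent{\bf Part II.} Let $h$ be an obstruction for non-empty fibres $\alpha^{-1}(p)$ and $\beta^{-1}(q)$. Put $x=(q,p)$ and
\[ g=\dn x,\qquad f=(\upa x)^c,\qquad R=\pi^{-1}(g\sm\{x\})\cup h. \]
An element below a member of $h$ either maps to $x$, and is then in $h$, or maps into $g\sm\{x\}$. So $R\in\Pro(A,B)$.

If $\beta b\le q$, there is $a\in\alpha^{-1}(p)$ with $(b,a)\in R$: any $a$ will do when $\beta b<q$, and otherwise $h$ provides one. So $R$ supports $g$. If $\alpha a\le p$, there is $b\in\beta^{-1}(q)$ with $(b,a)\notin R$: any $b$ will do when $\alpha a<p$, and otherwise $h$ provides one. So $R$ bounds $f$. Since $x\in g\sm f$, cuts are not preserved.

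\medskip
\noindent{\bf Part III.} Let $h$ be an obstruction for $V=\alpha(A)\cap\dn p$ and $W=\beta(B)\cap\dn q$. Put $x=(q,p)$, $h'=(W\times V)\sm h$, and
\[ g=\dn(h\cup\{x\}),\qquad f^c=\upa(h'\cup\{x\}),\qquad R=\pi^{-1}(\dn h), \]
with down-sets and up-sets generated in $Q\times P^{\op}$. Note that $\dn h$ is disjoint from $h'$.

Let $(\beta b,p')\in g$. Then $\beta b\in W$, and there is $v\le p'$ with $(\beta b,v)\in h$. This is clear if $(\beta b,p')\in\dn h$, and if $(\beta b,p')\le x$ it holds because $h$ is an obstruction. Any $a\in\alpha^{-1}(v)$ shows that $R$ supports $g$. Symmetrically, if $(q',\alpha a)\notin f$ there is $w\le q'$ with $(w,\alpha a)\in h'$, and any $b\in\beta^{-1}(w)$ shows that $R$ bounds $f$. Again $x\in g\sm f$.
\end{proof}

\subsection{Naturality}
An \emph{exact square} from $\alpha':A'\to P'$ to $\alpha:A\to P$ consists of isotone maps $\tilde u:A'\to A$ and $u:P'\to P$ with $\alpha\tilde u=u\alpha'$, such that:
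\[ \text{if }\alpha a\le up',\text{ there is }a'\in A'\text{ with }a\le\tilde ua'\text{ and }\alpha'a'\le p'. \]
This is the order theoretic form of Guitart's notion \cite{Gu}. Exact squares compose, so they are the morphisms of a category $\mathcal E$ whose objects are the isotone maps. By taking inverse images, $(\alpha,\beta)\mapsto\Pro(A,B)$ and $(\alpha,\beta)\mapsto\Pro(P,Q)$ are contravariant functors on $\mathcal E\times\mathcal E$.

\begin{theorem}\label{thm:natural}
The maps $\phi^+$ and $\phi^-$ are natural transformations between these functors. That is, for exact squares $(\tilde u,u):\alpha'\to\alpha$ and $(\tilde v,v):\beta'\to\beta$, and $R\in\Pro(A,B)$,
\[ \phi^\pm_{\alpha',\beta'}\big((\tilde v\times\tilde u)^{-1}R\big)=(v\times u)^{-1}\phi^\pm_{\alpha,\beta}(R). \]
\end{theorem}

By \eqref{eq:pm} the transport of cuts is then natural as well.

\begin{proof}
By duality it suffices to treat $\phi^+$. Put $R'=(\tilde v\times\tilde u)^{-1}R$, $f=\phi^+(R)$ and $f'=(v\times u)^{-1}f$.

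We first show that $R'$ supports $f'$. Let $(\beta'b',p')\in f'$, so $(\beta\tilde vb',up')\in f$. There is an $a$ with $\alpha a\le up'$ such that $(\beta\tilde vb',\alpha a)\in f$ and $(\tilde vb',a)\in R$. Take $a'$ with $a\le\tilde ua'$ and $\alpha'a'\le p'$. Both memberships persist when $a$ is replaced by $\tilde ua'$. So $(\beta'b',\alpha'a')\in f'$ and $(b',a')\in R'$.

Now let $R'$ support $g'$, and put $g=\dn(v\times u)(g')$. We show that $R$ supports $g$. Then $g\sus f$ and $g'\sus f'$, which finishes the proof. Let $(\beta b,p)\in g$, say $\beta b\le vq'$ and $up'\le p$ with $(q',p')\in g'$. Take $b'$ with $b\le\tilde vb'$ and $\beta'b'\le q'$. As $(\beta'b',p')\in g'$, there is an $a'$ with $\alpha'a'\le p'$, $(\beta'b',\alpha'a')\in g'$ and $(b',a')\in R'$. For $a=\tilde ua'$ we have $\alpha a\le p$, and
\[ (\beta b,\alpha a)\le(v\beta'b',u\alpha'a')\in g,\qquad (b,a)\le(\tilde vb',\tilde ua')\in R.\qedhere \]
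\end{proof}

\begin{remark}
An isotone map $u:P'\to P$ gives an exact square from $UP'\to P'$ to $UP\to P$ precisely when $u(\dn p')=\dn u(p')$ for all $p'$. So Fl{\o}ystad's construction is natural for such maps in both variables. The class cannot be enlarged. When $Q$ is a point, $\phi^+$ sends $R\sus P$ to the up-set $\upa R$ of $P$. Naturality then reads $\upa u^{-1}(R)=u^{-1}(\upa R)$, and for singletons $R$ this is the stated condition.
\end{remark}

One could also hope for compatibility with composition of the maps $\alpha$ and $\beta$ themselves. In \cite[Problem 3.11]{Fl} it is noted that no natural factorization through the cuts for $\Pro(UP,Q)$ is apparent. In fact there is no functorial one.

\begin{proposition}\label{pro:nofunctor}
There is no contravariant functor on pairs of finite posets that sends $(P,Q)$ to the set of cuts for $\Pro(P,Q)$, and each morphism $(UP,UQ)\to(P,Q)$ given by the identity maps to $(\cI,\cF)\mapsto(\cI_{\Ga_0},\cF_{\La_0})$.
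\end{proposition}

\begin{proof}
Let $P=Q=\{1<2\}$, and consider the factorization
\[ (UP,UQ)\to(UP,Q)\to(P,Q). \]
The first arrow is itself one of the prescribed morphisms. Given such a functor, every cut for $2^{Q\times P}$ obtained from $\Pro(P,Q)$ would therefore be obtained from $\Pro(UP,Q)$.

Let $R_1=\{(1,1)\}$ and $R_2=\{(1,1),(2,2)\}$. As an element of $\Pro(UP,Q)$, the set $R_1$ has ascent $R_1$ and graph $\{(2,1),(1,2)\}$. Its cell contains $R_2$, so no cut obtained from $\Pro(UP,Q)$ separates $R_1$ and $R_2$. In $\Pro(P,Q)$, however, $R_1$ and $R_2$ are the ascents of $f_1=\{(1,1),(1,2)\}$ and $f_2=f_1\cup\{(2,2)\}$. A cut that separates $f_1$ and $f_2$ gives a cut that separates $R_1$ and $R_2$.
\end{proof}

\section{Applications to finite posets and squarefree modules}\label{sec:finite}

The retraction carries more information than the cuts it transports, and we use it to pass from ideals to modules. Let $X$ be a finite poset with a boundary pair preserving all cuts, for instance $Q\times P^{\op}$ with the classical pair. Let $k$ be a field and $S=k[t_x\mid x\in X]$, and write $t^R=\prod_{x\in R}t_x$.

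\subsection{Ideals}
For a cut $(\cI,\cF)$ put
\begin{equation}\label{eq:ideals}
L_\La(\cF)=(t^{\La J}\mid J\in\cF),\qquad L_\Ga(\cI)=(t^{\Ga I}\mid I\in\cI).
\end{equation}
The \emph{Alexander dual} $L^\vee$ of a squarefree monomial ideal $L$ is generated by the monomials that share a variable with every monomial of $L$.

\begin{corollary}
The ideals $L_\La(\cF)$ and $L_\Ga(\cI)$ are Alexander dual, and there is a Stanley decomposition
\[ S/L_\La(\cF)=\bigoplus_{I\in\cI}t^{\La I}\,k[t_x\mid x\notin\Ga I]. \]
\end{corollary}

\begin{proof}
Consider a monomial with support $R$. It is in $L_\La(\cF)$ if and only if $R\in\cF_\La$, and in $L_\Ga(\cI)^\vee$ if and only if $R\notin\cI_\Ga$. It is in the summand indexed by $I$ if and only if $R$ is in the cell of $I$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Modules}
For a finite poset $Y$, let $\Rep(Y)$ be the category of functors from $Y$ to finite dimensional $k$-vector spaces. Yanagawa's category of squarefree $S$-modules is equivalent to $\Rep(2^X)$, by sending a module to its components in squarefree degrees \cite{Ya1}, \cite{Ya2}. The Alexander duality functor of R\"omer \cite{Ro} and Miller \cite{Mi} becomes $N^\vee(R)=N(R^c)^*$. The same formula takes $M\in\Rep(\hX)$ to a representation $M^\vee$ of $\widehat{X^{\op}}$.

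The poset $X^{\op}$ has the dual retraction $\psi(R)=\phi(R^c)^c$. In the setting of Theorem \ref{thm:all} this is, after transposition, the retraction onto $\Pro(Q,P)$.

\begin{theorem}\label{thm:modules}
The exact functor $\phi^*:\Rep(\hX)\to\Rep(2^X)$, $M\mapsto M\circ\phi$, has the following properties.
\begin{itemize}
\item[a.] It sends the representation that is constantly $k$ on $\cF$ and zero on $\cI$ to the ideal $L_\La(\cF)$.
\item[b.] $(\phi^*M)^\vee=\psi^*(M^\vee)$.
\item[c.] It induces isomorphisms $\Ext^i_{\Rep(\hX)}(M,N)\to\Ext^i_{\Rep(2^X)}(\phi^*M,\phi^*N)$ for all $i\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part a restates $\cF_\La=\phi^{-1}\cF$. In part b both sides send $R$ to $M(\phi(R^c))^*$.

For c let $\iota:\hX\to2^X$ be the inclusion. Since $\iota^*\phi^*=\id$, it suffices to show that $\xi=\phi^*\iota^*\xi$ for each $\xi\in\Ext^i(\phi^*M,\phi^*N)$.

Suppose $\sigma\le\tau$ are isotone self-maps of $2^X$ with $\phi\sigma=\phi\tau=\phi$. They give a natural transformation of exact functors $\sigma^*\to\tau^*$, which is the identity on $\phi^*M$ and $\phi^*N$. Applying it to the morphism or Yoneda extension representing $\xi$, we get $\sigma^*\xi=\tau^*\xi$.

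Now let $\theta(R)=R\cap\phi(R)$. This map is isotone, with $\theta\le\id$ and $\theta\le\iota\phi$. The cell of $\phi(R)$ is an interval containing $R$ and $\phi(R)$, so $\phi\theta=\phi$. Hence $\xi=\theta^*\xi=(\iota\phi)^*\xi=\phi^*\iota^*\xi$.
\end{proof}

\section{Well-founded posets and finite type cuts}\label{sec:fintype}

In \cite[Theorem 7.1]{Fl} Alexander dual ideals in infinitely many variables are constructed for \emph{natural} posets, those whose antichains and principal down-sets are all finite. We drop both finiteness conditions, and find exactly when the ideals are dual.

Let $P$ and $Q$ be well-founded, with the classical pair $(\La,\Ga)=(\La_0,\Ga_0)$ and its retraction $\phi$. Let $\cS$ be the poset of profunctors with finite ascent, and $\cL$ the poset of those with finite graph. For an up-set $\cF$ of $\cS$ and a down-set $\cI$ of $\cL$, the formulas \eqref{eq:ideals} define ideals in $k[t_x\mid x\in Q\times P]$. Put
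\begin{align*}
\cF^\perp&=\{f\in\cL\mid g\not\sus f\text{ for all }g\in\cF\},\\
\cI^\perp&=\{g\in\cS\mid g\not\sus f\text{ for all }f\in\cI\}.
\end{align*}

\begin{lemma}\label{lem:finite}
If $g\in\cS$ and $g\sus\phi(R)$, then $g\sus\phi(R_0)$ for a finite subset $R_0\sus R$.
\end{lemma}

\begin{proof}
Since $P$ is well-founded, $g=\dn\La g$, and $g$ and $\La g$ have the same projection to $Q$. This projection is thus a finite down-set. So it suffices to show: if $(q,p)\in\phi(R)$ and $\dn q$ is finite, then $(q,p)\in\phi(R_0)$ for a finite $R_0\sus R$.

We use induction on the size of $\dn q$. Take $p'\le p$ minimal with $(q,p')\in\phi(R)$. Then $(q,p')\in\La\phi(R)\sus R$. By induction there is a finite $R_0\sus R$ with $(q',p')\in\phi(R_0)$ for all $q'<q$, and we may assume $(q,p')\in R_0$. If $(q,p')$ were not in $\phi(R_0)$, it would be in $\Ga\phi(R_0)\cap R_0$, which is empty. So $\phi(R_0)$ contains $(q,p')$, and with it $(q,p)$.
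\end{proof}

\begin{theorem}\label{thm:fintype}
Let $P$ and $Q$ be well-founded, $\cF$ an up-set of $\cS$, and $\cI$ a down-set of $\cL$. Then
\[ L_\La(\cF)^\vee=L_\Ga(\cF^\perp),\qquad L_\Ga(\cI)^\vee=L_\La(\cI^\perp). \]
Each of $L_\La(\cF)$ and $L_\Ga(\cI)$ is the Alexander dual of the other if and only if $\cI=\cF^\perp$ and $\cF=\cI^\perp$.
\end{theorem}

\begin{proof}
By duality it suffices to prove the first formula. The inclusion $\supseteq$ is property (S). For the other inclusion, let $T$ be a finite set meeting $\La g$ for all $g\in\cF$, and put $f=\phi(T^c)$. Then $\Ga f\sus T$, and we must show $f\in\cF^\perp$. If $g\sus f$ for some $g\in\cF$, Lemma \ref{lem:finite} gives a finite $R_0\sus T^c$ with $g\sus\phi(R_0)$. The ascent of $\phi(R_0)$ lies in $R_0$. So $\phi(R_0)$ is a member of $\cF$ whose ascent misses $T$, a contradiction.

For the last statement we check that $L_\Ga(\cI)$ determines $\cI$. Let $f\in\cL$ and $t^{\Ga f}\in L_\Ga(\cI)$. Then $\Ga f'\sus\Ga f$ for some $f'\in\cI$. So $\La f\cap\Ga f'=\emptyset$, and (S) gives $f\sus f'$ and $f\in\cI$. Dually $L_\La(\cF)$ determines $\cF$.
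\end{proof}

\begin{remark}
For natural posets, $\cS$ and $\cL$ are the small and the large profunctors of \cite{Fl}. This follows from \cite[Lemma 6.2]{Fl}, the first line of the proof of Lemma \ref{lem:finite}, and duality. The two parts of a Dedekind cut are open, and together they contain all small and all large profunctors \cite[Corollary 5.9]{Fl}. So a large profunctor is in the lower part if and only if it contains no small member of the upper part, and dually. These are the conditions $\cI=\cF^\perp$ and $\cF=\cI^\perp$, and we recover \cite[Theorem 7.1]{Fl}.
\end{remark}

\end{document}
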